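# Maximum Efficiency of Heat Engines Based on a Small System: Sharp Bounds on the Correction to the Carnot Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasistatic engine based on a small system generally misses the Carnot efficiency, because its adiabatic strokes distort the canonical distribution. The known correction consists of two relative entropies that depend on the whole density of states. We bound them at every finite size for classical systems with ergodic adiabatic strokes. For any potential, the loss per stroke is at most the sum of the configurational heat capacities near its two ends, divided by the number $n$ of degrees of freedom. The coefficient is optimal, and at phase coexistence the loss can be extensive. For convex potentials and $n\ge2$ the bound becomes independent of the working substance: an engine driven by dilating its potential need never produce as much as $\frac23k_B$ of entropy per cycle. We obtain the best constant for each $n$ in closed form and show that $\frac23$ is optimal for every pair of reservoir temperatures.

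---

*Introduction:* Carnot's theorem [1] assigns the same efficiency $\eta_C=1-T_C/T_H$ to all ideal engines, whatever their working substance. For a working substance of a few particles this universality is lost. A slow adiabatic stroke distorts the canonical distribution, and the next contact with a reservoir is irreversible [2–4]. Quan [5] expressed the resulting efficiency through two relative entropies, one for each adiabatic stroke. He evaluated them for power-law traps. He also argued, from the equivalence of ensembles for weakly coupled particles, that they grow more slowly than the particle number $N$.

Several studies have since refined this picture. Xiao and Gong [6] optimized the points at which the reservoirs are attached. Lekscha *et al.* [7] showed that a formula of the same type bounds every sequence of unitary strokes and thermalizations. For a nonintegrable spin chain, numerical results and a thermodynamic argument indicate a relative entropy of order one [8] (see also [9]). Corrections governed by heat capacities are known for the related problem of finite reservoirs [10–12]. To our knowledge, however, the two relative entropies have been estimated only model by model or asymptotically. How large can the correction be at a given size? Is there a bound on it which, like Carnot's, does not refer to the working substance?

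In this letter we answer both questions for classical systems. We first bound the correction for an arbitrary potential by equilibrium heat capacities. We then bound it for all convex potentials by a pure number. Both bounds allow strong interactions and involve no expansion in $1/N$.

*Carnot cycle of a small classical system:* We set $k_B=m=1$ and consider
$$H_\lambda=\tfrac12|p|^2+U_\lambda(q),\qquad q,p\in\mathbb R^n,$$
with $n=3N$ for $N$ particles in space. The potential is bounded below, may equal $+\infty$ (hard walls or hard cores), and has a finite, nonzero partition function at every temperature.

The cycle is that of Ref. [5]. The isotherms are $A\to B$ at $T_H$ and $C\to D$ at $T_C$. The adiabatic strokes $B\to C'$ and $D\to A'$ are followed by relaxations $C'\to C$ and $A'\to A$. As in Refs. [3,5], the adiabatic strokes are ergodic and quasistatic. They carry each energy shell onto the shell that encloses the same phase-space volume $\Phi(E)$ [13].

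Let $E_l$ and $S_l$ be the mean energy and the entropy at point $l$. Since $S_{C'}=S_B$, the first relaxation produces the entropy
$$D_C\equiv D[\rho_{C'}\|\rho_C^{\rm eq}]=S_C-S_B+\frac{E_{C'}-E_C}{T_C},\tag{1}$$
and $D_A$ is defined likewise. With $\Delta S=S_B-S_D$, the absorbed heat is $Q_H=T_H(\Delta S-D_A)$. For $Q_H>0$ the efficiency is [5,6]
$$\eta=1-\frac{T_C}{T_H}\,\frac{\Delta S+D_C}{\Delta S-D_A}=\eta_C-\frac{T_C\,(D_A+D_C)}{Q_H}.\tag{2}$$
In Ref. [5] the parameters $\lambda_A,\lambda_C$ are fixed by
$$E_{C'}=E_C,\qquad E_{A'}=E_A.\tag{3}$$
Whenever we use Eq. (3), we assume that the controls allow it. Optimizing $\lambda_A,\lambda_C$ can only raise the efficiency, so our lower bounds (5) and (8) hold both for the $\eta_{\max}$ of Ref. [5] and for the optimum of Ref. [6].

*Bound for an arbitrary potential:* Let $c(T)=d\langle U\rangle/dT={\rm Var}(U)/T^2$ be the configurational heat capacity, that is, the total heat capacity minus $n/2$. At a corner $l$ with reservoir temperature $T_l$, let $\bar c_l$ be the maximum of $c(T)$ in the window
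$$T_l/(1+2/n)\le T\le T_l\,(1+2/n).$$
Our first result is that, under Eq. (3), for every potential and every $n\ge1$,
$$D_C\le\frac{\bar c_B+\bar c_C}{n},\qquad D_A\le\frac{\bar c_D+\bar c_A}{n}.\tag{4}$$
Hence, whenever the denominator is positive,
$$\eta_{\max}\ge1-\frac{T_C}{T_H}\,\frac{n\,\Delta S+\bar c_B+\bar c_C}{n\,\Delta S-\bar c_D-\bar c_A}.\tag{5}$$
The proof (supplemental material A) compares the adiabatic stroke with an explicit random map that preserves phase-space volume.

The right-hand side of Eq. (5) can be obtained from equilibrium calorimetry near the four corners. If $\Delta S\propto N$ and the heat capacities are $O(N)$, then $\eta_C-\eta_{\max}=O(1/N)$. More generally, the limit $D_l/N\to0$ proposed in Ref. [5] holds whenever the heat capacities are $o(N^2)$. The example below shows that this condition cannot be relaxed to $O(N^2)$.

*Universal bound for convex potentials:* Now let $U$ be convex and $n\ge2$. This covers particles in any convex container or trap, as well as anharmonic crystals with convex bond potentials.

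Consider first the piston engine, $U_L(q)=U(q/L)$, whose only control is the length $L>0$. Let $\eta_{\max}(Q_H)$ be the maximum of Eq. (2) over all four corners at a given absorbed heat. Our second result is
$$\eta_{\max}(Q_H)\ge\eta_C-\sigma_n\frac{T_C}{Q_H},\tag{6}$$
where
$$\sigma_n=\frac n2\ln\frac{3(3n+2)(3n+4)}{4}+\frac{3n}{2}\ln\frac{2\,\Gamma(\frac n2+\frac13)}{3n\,\Gamma(\frac n2)}<\frac23.\tag{7}$$
For instance, $\sigma_2\approx0.459$ and $\sigma_3\approx0.513$. The constant depends on neither the potential nor the temperatures. It is optimal in two senses:

1. For each $n\ge2$, no smaller constant makes Eq. (6) true for all convex potentials and all temperatures.
2. For each pair $T_H>T_C$, no constant below $\frac23$ makes it true for all $n$ and all convex potentials.

Since $\frac23<\ln2$, the best cycle always produces less than one bit of entropy.

The same constant controls cycles in which the shape of the potential changes arbitrarily. If the potentials at the four corners are convex and Eq. (3) holds, then $D_A,D_C\le\sigma_n$. For $\Delta S>\sigma_n$ this gives
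$$\eta_{\max}\ge1-\frac{T_C}{T_H}\,\frac{\Delta S+\sigma_n}{\Delta S-\sigma_n}.\tag{8}$$

The reason for these bounds is that convexity confines the microcanonical heat capacity between $n/2$, the value for a box, and $3n/2$, the value for a cone. Triangle inequalities for the relative entropy then reduce all potentials to these two (supplemental material C and D).

*Example:* The worst case in Eq. (6) is approached by a gas in the V-shaped trap $U=\sum_i|q_i|$ with hard walls at $|q_i|=1$. At low temperature the gas explores only the cone, and at high temperature it feels only the box. As $T_C\to0$ and $T_H\to\infty$, the least entropy production per cycle tends to $\sigma_n$.

The power-law traps of Ref. [5] are convex for exponents $\lambda\ge1$. Their relative entropies are therefore below $\frac23$ for every $N$ [14].

To test Eq. (4), let $U_B$ be arbitrary and let the stroke end in a box, so that $\bar c_C=0$. Under Eq. (3) the loss is then determined up to a logarithm (supplemental material B):
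$$G_B^+-\frac12\ln\!\Big[e\Big(1+\frac{2+2\bar c_B}{n}\Big)\Big]\le D_C\le G_B^+,\qquad G_B^+=\frac{n+2}{2}\ln\Big\langle\exp\frac{2(U-\langle U\rangle)}{(n+2)T_H}\Big\rangle_B.\tag{9}$$
As a model of two coexisting phases, take $U_B=0$ on a region of volume $1$, $U_B=\epsilon T_H$ on a region of volume $e^\epsilon$, and $U_B=\infty$ elsewhere. The two phases have equal weight at $T_H$, so
$$G_B^+=\frac{n+2}{2}\ln\cosh\frac{\epsilon}{n+2},\qquad \frac{\epsilon^2}{4}\le\bar c_B\le\frac{\epsilon^2}{4}\Big(1+\frac2n\Big)^2.$$

For $\epsilon=n^{3/4}$, Eq. (9) gives $nD_C/\bar c_B\to1$. The factor $1/n$ in Eq. (4) thus cannot be multiplied by any constant smaller than one.

For an extensive latent heat, $\epsilon=n$, it gives $D_C/n\to\frac12\ln\cosh1>0$. The correction then survives the thermodynamic limit. Hence the limit $D_l/N\to0$ does not extend to all working substances, and convexity cannot be dropped from the bound $D_C\le\sigma_n$.

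*Discussion and conclusion:* The correction to the Carnot efficiency depends on the working substance, but its size is tightly constrained. For any classical potential it is limited by the configurational heat capacity per degree of freedom. For convex potentials it is limited by a universal constant, which we have found exactly for the piston engine.

Our bounds assume ergodic adiabatic strokes, and we make no claim for integrable dynamics or for quantum systems. We also do not claim that Eq. (8) is optimal. The best constant for a single stroke lies between $\sigma_n$ and the cone-to-box value given by Eq. (D1), which tends to $1-\frac12\ln3\approx0.45$. Its exact value remains open.

## Supplemental material

### A: PROOF OF THE HEAT-CAPACITY BOUND, EQUATION (4)

We treat the stroke $B\to C'$. The order of the two temperatures is never used, so the same proof applies to $D\to A'$.

Put $a=n/2$ and $\alpha=a/(a+1)$. Integrating over the momenta gives
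$$\Phi(E)=\frac{(2\pi)^a}{\Gamma(a+1)}\,\phi(E),\qquad\phi(E)=\int(E-U)_+^a\,dq.\tag{A1}$$
Thus $\Phi$ is continuous, unbounded, and strictly increasing where it is positive.

Let $\mu_l\propto e^{-U_l/T_l}$ be the equilibrium density of the positions. Let $h_t[\mu]=(1-t)^{-1}\ln\int\mu^t$ be the Rényi entropy, with $h_1$ the Shannon entropy. Then
$$S_l=a\ln(2\pi eT_l)+h_1[\mu_l].\tag{A2}$$
We define
$$G_l^+=h_\alpha[\mu_l]-h_1[\mu_l],\qquad G_l^-=h_1[\mu_l]-h_{1/\alpha}[\mu_l].$$
The first agrees with the expression in Eq. (9).

**The adiabatic stroke gives the lowest energy:** We use the rearrangement argument of Ref. [15]. Consider any map $(q,p)\to(q',p')$, possibly random. Let $k_E(q,p)$ be the probability that $H_C(q',p')\le E$, and suppose that
$$\int k_E\,dq\,dp=\Phi_C(E)\quad\text{for all }E.\tag{A3}$$
The density $\rho_B^{\rm eq}$ decreases with $H_B$, and $0\le k_E\le1$. Therefore $\int\rho_B^{\rm eq}k_E$ is at most the weight of the sublevel set of $H_B$ with volume $\Phi_C(E)$. The adiabatic stroke carries this set exactly onto $\{H_C\le E\}$. As this holds for all $E$,
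$$E_{C'}\le\langle H_C(q',p')\rangle.\tag{A4}$$
Every Hamiltonian evolution satisfies Eq. (A3). By Eq. (1), no other isolated stroke between the same corners has a smaller loss.

**A trial map:** Let $\nu=\mu_B^\alpha/\int\mu_B^\alpha$. Given $(q,p)$ with $U_B(q)<\infty$, draw $q'$ independently from $\mu_C$ and set
$$p'=p\,[\mu_C(q')/\nu(q)]^{1/n}.$$
Put $k_E=0$ where $U_B=\infty$. Changing variables from $p$ to $p'$, we find
$$\int k_E\,dq\,dp=\int dq\,dq'\,\mu_C(q')\,\frac{\nu(q)}{\mu_C(q')}\int dp'\,\mathbf 1[H_C(q',p')\le E]=\Phi_C(E),$$
so Eq. (A3) holds.

The mean potential energy after the map is $\langle U_C\rangle_C$. Since $p,q,q'$ are independent, the mean kinetic energy is
$$aT_H\int\mu_B\,\nu^{-1/a}\int\mu_C^{1+1/a}=aT_H\exp\frac{h_\alpha[\mu_B]-h_{1/\alpha}[\mu_C]}{a},$$
where we used $1-\alpha/a=\alpha$ and $1+1/a=1/\alpha$.

Condition (3) states that $E_{C'}=\langle U_C\rangle_C+aT_C$. Equation (A4) therefore gives
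$$a\ln(T_C/T_H)\le h_\alpha[\mu_B]-h_{1/\alpha}[\mu_C].$$
Together with Eqs. (1) and (A2), this yields
$$D_C=S_C-S_B\le G_B^++G_C^-.\tag{A5}$$

**From Rényi entropies to heat capacities:** Let $\psi(t)=\ln\int\mu_l^t$. Then $\psi(1)=0$, $\psi'(1)=-h_1[\mu_l]$ and $\psi''(t)=c(T_l/t)/t^2$. Taylor's formula with integral remainder gives
$$G_l^+=(a+1)\int_\alpha^1(t-\alpha)\frac{c(T_l/t)}{t^2}\,dt\le\bar c_l\Big[(a+1)\ln\Big(1+\frac1a\Big)-1\Big]\le\frac{\bar c_l}{2a},$$
$$G_l^-=a\int_1^{1/\alpha}\Big(\frac1\alpha-t\Big)\frac{c(T_l/t)}{t^2}\,dt\le\frac{\bar c_l}{2a}.$$
In the first line we used $(1+\theta)\ln(1+\theta)\le\theta+\theta^2/2$ for $\theta\ge0$. Substitution into Eq. (A5) proves Eq. (4).

### B: CALCULATION OF THE LOSS FOR A STROKE ENDING IN A BOX

Choose units with $T_H=1$, and write $Z_t=\int e^{-tU_B}dq$. If the box has configurational volume $V$, the shell of energy $E$ ends at the energy $[\phi_B(E)/V]^{1/a}$. Condition (3) reads $aT_C=V^{-1/a}\langle\phi_B^{1/a}\rangle_B$. Hence
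$$D_C=a\ln\big(\langle\phi_B^{1/a}\rangle_B/a\big)-h_1[\mu_B].$$
The energy at $B$ has the density $\phi_B'(E)e^{-E}/[\Gamma(a+1)Z_1]$. An integration by parts gives
$$\langle\phi_B^{1/a}\rangle_B=\frac{\alpha}{\Gamma(a+1)Z_1}\int\big(\phi_B\,e^{-\alpha E}\big)^{1/\alpha}dE.$$

Introduce the probability densities
$$f_0(E)=\frac{\alpha^{a+1}E_+^a\,e^{-\alpha E}}{\Gamma(a+1)},\qquad f(E)=\int\nu(q)\,f_0\big(E-U_B(q)\big)\,dq=\frac{\alpha^{a+1}\phi_B(E)\,e^{-\alpha E}}{\Gamma(a+1)Z_\alpha}.$$
Since $a\ln(Z_\alpha^{1/\alpha}/Z_1)=h_\alpha[\mu_B]$, the loss equals $G_B^+-h_{1/\alpha}[f]$ plus a constant that depends only on $a$. When $U_B$ is itself a box, $D_C=G_B^+=0$ and $f=f_0$. This fixes the constant:
$$D_C=G_B^+-\big(h_{1/\alpha}[f]-h_{1/\alpha}[f_0]\big).\tag{B1}$$

The variance of $f$ is $[a+1+c(1/\alpha)]/\alpha^2$. Rényi entropies decrease with their order, and the Gaussian maximizes $h_1$ at fixed variance. Thus
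$$h_{1/\alpha}[f]\le\tfrac12\ln\big[2\pi e(a+1+\bar c_B)/\alpha^2\big].$$
By Stirling's inequality,
$$h_{1/\alpha}[f_0]\ge-\ln\max f_0\ge\tfrac12\ln(2\pi a/\alpha^2).$$
These two estimates give the lower bound in Eq. (9). The upper bound is Eq. (A5) with $G_C^-=0$.

### C: PROOF OF THE BOUNDS FOR CONVEX POTENTIALS, EQUATIONS (6) AND (8)

**Phase-space volume of a convex potential:** Let $a=n/2\ge1$ and $b=3n/2$.

The function $\phi^{1/a}$ is the $L^a$ norm of $(E-U)_+$, which is nonnegative and convex in $E$. By Minkowski's inequality, $\Phi^{1/a}$ is convex.

We next use the Borell–Brascamp–Lieb inequality [16] in the following form. If $F(E,q)\ge0$ and $F^{1/a}$ is concave on its convex support in $\mathbb R^{1+n}$, then $(\int F\,dq)^{1/(a+n)}$ is concave on its support. Taking $F=(E-U)_+^a$ shows that $\Phi^{1/b}$ is concave.

Put
$$x=\ln\Phi,\qquad s=e^{x/a},\qquad z=e^{x/b}.$$
Inverting the two statements above, we find that **the energy $E(x)$ is concave in $s$ and convex in $z$.** Where $E$ is smooth, this means $a\le dE/d\Theta\le b$, with $\Theta=E'(x)$ the microcanonical temperature.

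**Reduction to one variable:** The Liouville measure of $x$ is $e^xdx$. In equilibrium $x$ therefore has the density
$$P(x)\propto e^{x-u(x)},\qquad u(x)=E(x)/T.$$
The adiabatic stroke conserves $x$. Both $\rho_{C'}$ and $\rho_C^{\rm eq}$ are uniform on energy shells, so $D_C$ is the relative entropy between the densities of $x$ at $B$ and at $C$.

Let $\mathcal K$ be the class of densities of this form with $u$ strictly increasing, concave in $s$ and convex in $z$. It is invariant under translations of $x$. Its members decay exponentially on the left and doubly exponentially on the right, while $|u|=O(1+s)$. All averages below are therefore finite.

The box and the cone correspond to $k=a$ and $k=b$ in
$$\gamma_k(x)=\exp(x-e^{x/k})/\Gamma(k+1),$$
which is the density of $k\ln\xi$ for a gamma variable $\xi$ of shape $k$. For arbitrary translates and any $P\in\mathcal K$,
$$\ln(\gamma_a/P)\ \text{is concave in }s,\qquad\ln(P/\gamma_b)\ \text{is concave in }z.\tag{C1}$$

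Define
$$d(P_1,P_2)=\min_yD[P_1\|P_2(\cdot-y)],$$
which is unchanged when either argument is translated. We have
$$D[P\|\gamma_k(\cdot-y)]={\rm const}+y+e^{-y/k}\langle e^{x/k}\rangle_P.\tag{C2}$$
Hence $d(P,\gamma_k)$ is attained by the translate of $\gamma_k$ that has the same mean of $e^{x/k}$ as $P$.

**The cut criterion:** Write $P_1\prec P_2$ if $\ln(P_1/P_2)$ is concave in some strictly increasing function of $x$. By Eq. (C1), $\gamma_a\prec P\prec\gamma_b$ for all translates. We need the following classical fact [17]. If $P_1\prec P_2$ and $\langle r\rangle_{P_1}=\langle r\rangle_{P_2}$ for a continuous, strictly increasing function $r(x)$, then
$$\langle g\rangle_{P_1}\le\langle g\rangle_{P_2}\quad\text{for every }g\text{ convex in }r.\tag{C3}$$

To see this, assume $P_1\ne P_2$. The set $\{P_1\ge P_2\}$ is an interval of positive length. It is not a half-line with endpoint $x_0$, since then $(P_1-P_2)(r-r(x_0))$ would have a fixed sign and zero integral. Let $\ell$ be the affine function of $r$ that equals $g$ at the two endpoints. Then $(P_1-P_2)(g-\ell)\le0$ everywhere, and integration gives Eq. (C3).

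**Triangle inequalities:** For all $P_1,P_2,R\in\mathcal K$ we claim that
$$d(P_1,P_2)\le d(P_1,\gamma_k)+d(\gamma_k,P_2)\qquad(k=a,b),\tag{C4}$$
$$d(\gamma_b,R)+d(R,\gamma_a)\le d(\gamma_b,\gamma_a),\qquad d(\gamma_a,R)+d(R,\gamma_b)\le d(\gamma_a,\gamma_b).\tag{C5}$$
The method is that of Yu [18], who proved reverse triangle inequalities for chains of densities that are relatively log-concave in a single variable. Here two variables occur, and we need inequalities in both directions.

All four statements follow from the identity
$$D[P_1\|P_2]-D[P_1\|R]-D[R\|P_2]=\Big\langle\ln\frac R{P_2}\Big\rangle_{P_1}-\Big\langle\ln\frac R{P_2}\Big\rangle_R.\tag{C6}$$

(i) Let $R$ be the translate of $\gamma_b$ with the same $\langle z\rangle$ as $P_1$, so that $D[P_1\|R]=d(P_1,\gamma_b)$. Then $P_1\prec R$, and $\ln(R/P_2)$ is convex in $z$. By Eq. (C3), the right-hand side of Eq. (C6) is nonpositive. Minimizing over translates of $P_2$ gives Eq. (C4) for $k=b$.

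(ii) Let $R$ be the translate of $\gamma_a$ with the same $\langle s\rangle$ as $P_1$. Then $R\prec P_1$, and $\ln(R/P_2)$ is concave in $s$. The right-hand side is again nonpositive, which gives Eq. (C4) for $k=a$.

(iii) Take $P_1=\gamma_b$ and $P_2=\gamma_a$, and translate all three densities to have the same $\langle s\rangle$. Then $D[P_1\|P_2]=d(\gamma_b,\gamma_a)$, $R\prec P_1$, and $\ln(R/P_2)$ is convex in $s$. The right-hand side is now nonnegative. Since $D\ge d$, the first inequality in Eq. (C5) follows.

(iv) Take $P_1=\gamma_a$ and $P_2=\gamma_b$, with all three densities translated to have the same $\langle z\rangle$. Then $D[P_1\|P_2]=d(\gamma_a,\gamma_b)$, $P_1\prec R$, and $\ln(R/P_2)$ is concave in $z$. The right-hand side is nonnegative, which gives the second inequality.

Now add the four instances of Eq. (C4), for both values of $k$ and both orders of $P_1,P_2$. The eight terms on the right are exactly the left-hand sides of Eq. (C5) for $R=P_1$ and $R=P_2$. Dividing by two, we obtain
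$$d(P_1,P_2)+d(P_2,P_1)\le d(\gamma_b,\gamma_a)+d(\gamma_a,\gamma_b)\equiv\sigma(a,b).\tag{C7}$$
Section D shows that $\sigma(n/2,3n/2)=\sigma_n$.

**The piston engine:** Since $\Phi_L=L^n\Phi_1$, a dilation translates $x$ and shifts the entropy by $n\ln L$. Let $P_H$ and $P_C$ be the densities of $x$ at the two temperatures for $L=1$. Then
$$\min_{L_C}D_C=d(P_H,P_C),\qquad\min_{L_A}D_A=d(P_C,P_H),$$
whatever the values of $L_B$ and $L_D$. The ratio $L_B/L_D$ remains free and produces any prescribed $Q_H>0$. Equation (2) gives
$$\eta_{\max}(Q_H)=\eta_C-\frac{T_C}{Q_H}\big[d(P_H,P_C)+d(P_C,P_H)\big].\tag{C8}$$
With Eq. (C7) this proves Eq. (6).

**General convex cycles:** Let $P_B$ be the density of $x$ at $B$. Let $P_T$ be its equilibrium density for $H_C$ at temperature $T$, and let $\mathcal E(x)$ be the energy function of $H_C$.

The relative entropy $D[P_B\|P_T]$ is convex in $1/T$, with derivative $E_{C'}-\langle H_C\rangle_T$. Condition (3) therefore says that it is minimal at $T=T_C$.

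Choose the trial temperature $T_*=\langle\mathcal E'(x)\rangle_{P_B}$. The function
$$y\mapsto D[P_B\|P_{T_*}(\cdot-y)]={\rm const}+y+\langle\mathcal E(x-y)\rangle_{P_B}/T_*$$
is convex, because $\mathcal E$ is an increasing convex function of $e^{x/b}$. It is stationary at $y=0$. Consequently
$$D_C\le D[P_B\|P_{T_*}]=d(P_B,P_{T_*})\le\sigma_n.$$
The same argument bounds $D_A$, and Eq. (8) follows from Eq. (2).

### D: CALCULATION OF THE CONSTANT AND PROOF OF ITS OPTIMALITY

**Closed form:** Under $\gamma_j$ we have $\langle e^{x/j}\rangle=j$ and $\langle e^{x/k}\rangle=\Gamma(j+j/k)/\Gamma(j)$. Minimizing Eq. (C2) gives
$$d(\gamma_j,\gamma_k)=k-j+\ln\frac{\Gamma(k+1)}{\Gamma(j+1)}+k\ln\frac{\Gamma(j+j/k)}{k\,\Gamma(j)}.\tag{D1}$$
For $j=3N$ and $k=3N(\frac12+\frac1{\lambda_C})$ this is Eq. (7) of Ref. [5]. By Stirling's formula, it tends to $\frac12(r-1-\ln r)$ as $k\to\infty$ at fixed $r=j/k$.

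Adding the two directions, we get
$$\sigma(a,b)=a\ln\frac{\Gamma(b+b/a)}{a\,\Gamma(b)}+b\ln\frac{\Gamma(a+a/b)}{b\,\Gamma(a)}.$$
For $b=3a=3n/2$ this is the expression in Eq. (7).

**The bound $2/3$:** Malmstén's integral for $\ln\Gamma$ [19] gives, for $w,\kappa>0$,
$$\ln\frac{\Gamma(w+\kappa)}{w^\kappa\,\Gamma(w)}=\int_0^\infty e^{-wt}\Big[\kappa-\frac{1-e^{-\kappa t}}{1-e^{-t}}\Big]\frac{dt}{t}.$$
Apply this to both terms of $\sigma(a,b)$ and rescale $t$. The terms $a\ln a$ and $b\ln b$ cancel, leaving
$$\sigma(a,b)=\int_0^\infty e^{-t}\Big(1-\frac1v\Big)(b-av)\,\frac{dt}{t},\qquad v=\frac{1-e^{-t/a}}{1-e^{-t/b}}.$$
Because $(1-e^{-\theta})/\theta$ is decreasing, $1<v<b/a$. Because $\sinh\theta/\theta$ is increasing, $v\ge(b/a)\,e^{-t(b-a)/(2ab)}$. Hence
$$0<1-\frac1v<\frac{b-a}{b},\qquad0<b-av\le\frac{t\,(b-a)}{2a},$$
and therefore
$$\sigma(a,b)<\frac{(b-a)^2}{2ab}.$$
For $b=3a$ the right-hand side is $\frac23$.

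**Lower semicontinuity:** If $P_1^{(i)}\to P_1$ and $P_2^{(i)}\to P_2$ weakly, then
$$\liminf_i\,d(P_1^{(i)},P_2^{(i)})\ge d(P_1,P_2).\tag{D2}$$
Indeed, along a subsequence the optimal translations either converge or tend to infinity. In the first case we use the joint weak lower semicontinuity of the relative entropy [20]. In the second, tightness provides sets whose probability tends to one under the first density and to zero under the second. The relative entropy then diverges.

**Optimality at fixed $n$:** Take $U=\sum_i|q_i|$ on $[-1,1]^n$ and $U=\infty$ outside.

For $E\le1$ we have $\phi\propto E^b$. As $T\to0$, the law of $E/T$ tends to the gamma law of shape $b$. A translate of $P_C$ therefore converges weakly to $\gamma_b$.

For all $E\ge0$ we have $2^n(E-n)_+^a\le\phi\le2^nE^a$. As $T\to\infty$, the law of $E/T$ tends to the gamma law of shape $a$. A translate of $P_H$ therefore converges weakly to $\gamma_a$.

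By Eqs. (C7) and (D2), the bracket in Eq. (C8) tends to $\sigma_n$.

**Optimality at fixed temperatures:** Choose $T_0$ with $T_C<T_0<T_H$. Take $U=\sum_i|q_i|$ where this sum is at most $nT_0$, and $U=\infty$ elsewhere. The potential energy has a density proportional to $U^{n-1}e^{-U/T}$ on $[0,nT_0]$.

At $T_C$ the truncation has vanishing probability as $n\to\infty$. At $T_H$ the logarithmic derivative of this density exceeds a positive constant for large $n$, so $nT_0-U$ stays of order one. The kinetic energy is an independent gamma variable of shape $n/2$. By the central limit theorem, $(E/T-{\rm const})/\sqrt n$ tends to a Gaussian of variance $\frac32$ at $T_C$ and of variance $\frac12$ at $T_H$.

Next, $x-E/T=\ln P(x)+{\rm const}$, and $P$ is log-concave. For a log-concave density on the line, the variance of $\ln P$ is at most one [21]. Hence $(x-{\rm const})/\sqrt n$ has the same Gaussian limits.

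The quantity $d$ is unchanged by a common rescaling of $x$. For two Gaussians with variance ratio $3$, the sum of its two directions is $\frac12(3+\frac13-2)=\frac23$. By Eq. (D2) and the upper bound $\sigma_n<\frac23$, the bracket in Eq. (C8) tends to $\frac23$. This completes the proof of both optimality statements.
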